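\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\A{\mathbf A}
\def\D{\mathbf D}
\def\F{\mathbf F}
\def\G{\mathbf G}
\def\H{\mathbf H}
\def\I{\mathbf I}
\def\V{\mathbf V}
\def\X{\mathbf X}
\def\Y{\mathbf Y}
\def\Z{\mathbf Z}
\def\g{\mathbf g}
\def\q{\mathbf q}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\z{\mathbf z}
\def\Sig{\boldsymbol\Sigma}
\def\Jset{\mathbb J}
\def\E{\mathbb E}
\def\Din{\mathcal D_{\rm in}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\begin{document}
\title{Coherence Disparity with Arbitrary Ratio and Alignment in Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
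The links of a broadcast channel generally fade at different speeds and change at different instants. Without free channel state information, exact degrees of freedom results for this channel have relied on fading blocks that are aligned and have integer length ratios. This paper removes both restrictions. We introduce {\em differential superposition}, in which the data of one receiver serve as the pilots of the others. When no receiver has fewer antennas than the $M$ of the transmitter, the scheme achieves the sum degrees of freedom for any number of receivers, any coherence times and any offsets. If in addition all coherence times are at least $2M-1$, it achieves the entire region, which is found in closed form. If they are at least $2M$, it achieves the capacity region within a constant gap. For two receivers, the entire region is found for all coherence times and offsets as long as one receiver has at least $M$ antennas. The gain over product superposition can approach a factor of four. Finally, an example shows that the antenna condition cannot be dropped, and that a previously stated outer bound does not hold in general.
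\end{abstract}

\section{Introduction}

The receivers of a wireless downlink move at different speeds and see different scatterers. Their channels therefore stay constant for different durations, and nothing forces them to change at the same instants. When channel state information (CSI) must be paid for, this disparity affects the degrees of freedom, but exact results have so far required the fading blocks to fit into one another.

For a single link with $M$ transmit antennas, $N$ receive antennas and coherence time $T$, Zheng and Tse~\cite{ZT} showed that the degrees of freedom without CSI are
\begin{equation}\label{eq:p2p}
M^\ast\Big(1-\frac{M^\ast}{T}\Big),\qquad M^\ast=\min\{M,N,\lfloor T/2\rfloor\}.
\end{equation}
Ngo {\em et al.}~\cite{NYG} extended this to generic fading. For the broadcast channel with CSI only at the receivers, Huang {\em et al.}~\cite{Huang} and Vaze and Varanasi~\cite{Vaze} showed that TDMA is degrees of freedom optimal under i.i.d.\ fading. Jafar~\cite{Jafar} showed that staggered blocks permit blind interference alignment. Wang {\em et al.}~\cite{WGJ} noted that such alignment can be combined with differential coding.

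Li and Nosratinia~\cite{Li1,Li2} introduced product superposition, which serves a static receiver during the pilots of a dynamic one. Fadel and Nosratinia~\cite{FN}, the closest work to this paper, extended it to $K$ receivers. For aligned blocks with integer ratios they gave inner and outer bounds that meet in four cases, the first being $M\le\min_kN_k$. For other ratios and offsets they gave an inner bound, whose product superposition corner points have the same form as in the aligned case. Later work treated hybrid CSI~\cite{FN2}, transmit correlation~\cite{ZNYN}, and relays~\cite{ZN}; in~\cite{ZN} unaligned blocks again yield the degrees of freedom of aligned ones.

This paper shows that a mismatch between fading blocks is itself a source of degrees of freedom, and determines how many it gives. In the proposed scheme each transmitted vector is a linear combination of a few earlier ones, and the coefficients carry the data. Any receiver whose channel has not changed since those vectors were sent can read the coefficients. The scheme builds on differential space-time modulation~\cite{HS,Hughes} and on product superposition. What is new is that the references slide from slot to slot, vary in number, and are shared among the receivers.

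The outer bounds slice the singular values of the codeword into power levels and show that each level earns no more than some schedule of the scheme. They use test densities in the manner of Lapidoth and Moser~\cite{LM} and of~\cite{NYG}, and the symmetry among receive antennas as in~\cite{Huang,Vaze}. They do not use the outer bound of~\cite{FN}, to which Section~\ref{sec:more} gives a counterexample. Table~\ref{tab} lists the results.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Antennas & Coherence times & Degrees of freedom\\ \hline
Arbitrary & Arbitrary & Inner bound $\Din$ (Theorem~\ref{th:inner})\\ \hline
$M\le\min_kN_k$ & $T_k\ge2M-1$ & Region in closed form (Theorem~\ref{th:region})\\ \hline
$M\le\min_kN_k$ & Arbitrary & Exact sum (Theorem~\ref{th:sum})\\ \hline
$K=2$, $M\le\max\{N_1,N_2\}$ & Arbitrary & Exact region (Theorem~\ref{th:two})\\ \hline
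\end{tabular}
\caption{Results for the broadcast channel with no CSI and arbitrary offsets}
\label{tab}
\end{table}

\section{Broadcast Channel with General Coherence Times}

A transmitter with $M$ antennas sends independent messages $W_1,\dots,W_K$ to $K$ receivers. Receiver $k$ has $N_k$ antennas and observes
\begin{equation}
\y_k(t)=\H_k(t)\x(t)+\z_k(t),\qquad t=1,\dots,n.
\end{equation}
The noise and the channel matrices have i.i.d.\ $\mathcal{CN}(0,1)$ entries. The matrix $\H_k(t)$ is constant on each {\em block} $[\delta_k+jT_k+1:\delta_k+(j+1)T_k]$, $j\in\mathbb Z$, and is independent across blocks and receivers. The coherence times $T_k$ and offsets $\delta_k$ are arbitrary and known to all nodes. The realizations are known to none. The power constraint is $\sum_t\E\|\x(t)\|^2\le n\rho$.

The capacity region is $\mathcal C(\rho)$. The degrees of freedom region $\mathcal D$ is the set of limits of $(R_1,\dots,R_K)/\log\rho$, with rates in $\mathcal C(\rho)$ and $\rho\to\infty$. Two regions are {\em within a gap} $c$ if the map $R_k\mapsto(R_k-c)^+$ takes each into the other. Logarithms are to base two and $\rho\ge4$. Constants in $O(\cdot)$ depend only on $K$, $M$, the $N_k$ and the $T_k$.

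Let $L$ be the least common multiple of the $T_k$, and let $T_{\max}=\max_kT_k$. The {\em age}
\[
\alpha_k(t)=(t-1-\delta_k)\bmod T_k
\]
is the number of slots that precede $t$ in its block of receiver $k$.

\subsection{Differential Superposition Scheme}

For $M=1$, let $x(t)=x(t-1)u(t)$. Every receiver with $\alpha_k(t)\ge1$ can estimate $u(t)$ from the ratio of two consecutive outputs, whoever the earlier symbols were meant for. A slot is lost only if all channels change at once.

In general the transmitter keeps a {\em list} of $M$ past slots $a_1,\dots,a_M$, most recent first. Initially the list holds dummy entries that are regarded as infinitely old. In slot $t$ the transmitter does the following.
\begin{itemize}
\item It chooses a {\em depth} $\mu_t\in[1:M]$ and sends a linear combination of $\x(a_1),\dots,\x(a_{\mu_t})$.
\item It assigns the slot to at most one receiver $k$ that can {\em read} it, meaning that $t-a_{\mu_t}\le\alpha_k(t)$. That receiver earns the {\em credit} $\min\{\mu_t,N_k\}$.
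\item It deletes $a_{\mu_t}$ from the list and inserts $t$ at the front.
\end{itemize}
A {\em schedule} is a choice of depths and assignments for slots $1,\dots,n$, where $L$ divides $n$. Let $\Din$ be the closure of the set of $d\in\mathbb R_+^K$ for which some schedule gives each receiver $k$ a total credit of at least $nd_k$. For $w\in\mathbb R_+^K$, let $\Phi(w)=\max_{d\in\Din}\sum_kw_kd_k$.

The most recent entries of the list evolve independently of the older ones. Hence schedules can be concatenated without losing credit, and $\Din$ is convex. Moreover, a schedule is a walk in a finite graph whose nodes record $t\bmod L$ and the numbers $\min\{t-a_i,T_{\max}\}$. A walk decomposes into simple cycles and a path of bounded length. Thus $\Din$ is the polytope of points dominated by convex combinations of the mean credits of the reachable simple cycles.

\subsection{Achievability}

\begin{theorem}\label{th:inner}
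For all antenna numbers, coherence times and offsets, there is a constant $c$ such that $\big((d_k\log\rho-c)^+\big)_{k}\in\mathcal C(\rho)$ for every $d\in\Din$. In particular, $\Din\subseteq\mathcal D$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:inner}.
\end{IEEEproof}

For $\Jset\subseteq[1:K]$, define
\begin{equation}
f_\mu(\Jset)=\frac1L\Big|\big\{t\in[1:L]:\ \alpha_k(t)\ge\mu\text{ for some }k\in\Jset\big\}\Big|.
\end{equation}

\begin{corollary}\label{cor}
For each $\mu\in[1:M]$, the region $\Din$ contains every $d\in\mathbb R_+^K$ with
\begin{equation}
\sum_{k\in\Jset}\frac{d_k}{\min\{\mu,N_k\}}\le f_\mu(\Jset),\qquad\forall\,\Jset\subseteq[1:K].
\end{equation}
\end{corollary}
\begin{IEEEproof}
Use depth $\mu$ throughout. For $t>\mu$ we have $a_\mu=t-\mu$, so receiver $k$ can read slot $t$ exactly when $\alpha_k(t)\ge\mu$. By the fractional form of Hall's theorem, the receivers can be given fractions $\sigma_k$ of the slots if $\sum_{k\in\Jset}\sigma_k\le f_\mu(\Jset)$ for all $\Jset$.
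\end{IEEEproof}

\begin{remark}
We have $f_\mu(\Jset)\ge1-\mu/\max_{k\in\Jset}T_k$. Hence Corollary~\ref{cor} contains the product superposition tuples of~\cite[Theorem~4]{FN}, whose slot fractions telescope to this lower bound.
\end{remark}

\subsection{Optimality}

\subsubsection{The transmitter has no more antennas than any receiver}

\begin{theorem}\label{th:region}
Let $M\le\min_kN_k$ and $T_k\ge2M-1$ for all $k$. For any offsets,
\begin{equation}\label{eq:region}
\mathcal D=\Big\{d\in\mathbb R_+^K\ \Big|\ \sum_{k\in\Jset}d_k\le Mf_M(\Jset),\ \ \forall\,\Jset\subseteq[1:K]\Big\}.
\end{equation}
If $T_k\ge2M$ for all $k$, then $\mathcal C(\rho)$ is within a gap $O(1)$ of $(\log\rho)\mathcal D$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:region}.
\end{IEEEproof}

\begin{remark}
For pairwise coprime coherence times, the Chinese remainder theorem gives
\[
Mf_M(\Jset)=M\Big(1-\prod_{k\in\Jset}\frac{M}{T_k}\Big)
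\]
for all offsets. The bound of~\cite[Theorem~4]{FN} reaches only $M(1-M/\max_{k\in\Jset}T_k)$.
\end{remark}

\begin{remark}
Let $T_k\ge2M$. The set $\{t:\alpha_k(t)<M\}$ consists of separated runs of $M$ slots, one at the start of each block. So $f_M(\Jset)=1-M/\max_{k\in\Jset}T_k$ holds only if every fading transition of the slowest receiver in $\Jset$ is shared by all of $\Jset$. Thus, in this regime, the bound of~\cite[Theorem~4]{FN} is tight only for aligned blocks with integer ratios.
\end{remark}

If $2\le T_k<2M-1$ for some $k$, then~\eqref{eq:p2p} exceeds $Mf_M(\{k\})$ and~\eqref{eq:region} fails. The depth must then be optimized. Let $\alpha(t)=\max_k\alpha_k(t)$. Call a sequence of integers $m_1,\dots,m_{n+1}$ {\em admissible} if
\begin{equation}
m_1=0,\qquad 0\le m_t\le\min\{M,\alpha(t)\},\qquad m_{t+1}\le m_t+1.
\end{equation}
Let $\sigma_n$ be the largest value of $\sum_{t=1}^nm_t\ind{m_{t+1}\le m_t}$ over admissible sequences. It is computed by a dynamic program with $M+1$ states. Here and below, $n\to\infty$ along multiples of $L$.

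\begin{theorem}\label{th:sum}
Let $M\le\min_kN_k$. For all coherence times and offsets, the sum degrees of freedom are
\[
d_{\rm sum}=\Phi(1,\dots,1)=\lim_{n\to\infty}\frac{\sigma_n}{n},
\]
and the sum capacity is $d_{\rm sum}\log\rho+O(\log\log\rho)$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:sum}.
\end{IEEEproof}

\subsubsection{There are two receivers, and one has at least $M$ antennas}

Let $\mathcal B_k$ be the set of blocks of receiver $k$, cut to $[1:n]$. Blocks of different receivers are treated as distinct objects. A {\em segment} is a nonempty intersection of a block in $\mathcal B_1$ with a block in $\mathcal B_2$. A {\em rank assignment} $r$ gives an integer to each segment $e$ and each block $B$, such that
\[
1\le r_e\le|e|,\qquad r_e\le r_B\le M\quad\text{whenever }e\subseteq B.
\]
Put $s_B=\sum_{e\subseteq B}r_e-r_B$ and
\begin{equation}\label{eq:Psi}
\Psi_w(r)=\sum_e(|e|-r_e)\max_{k=1,2}w_k\min\{N_k,r_e\}+\sum_{k=1}^2w_k\sum_{B\in\mathcal B_k}\min\{N_k,r_B\}\,s_B .
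\end{equation}

\begin{theorem}\label{th:two}
Let $K=2$ and $M\le\max\{N_1,N_2\}$. For all coherence times and offsets, $\mathcal D=\Din$, and
\[
\Phi(w)=\lim_{n\to\infty}\frac1n\max_r\Psi_w(r).
\]
Furthermore, $\mathcal C(\rho)$ is within a gap $O(\log\log\rho)$ of $(\log\rho)\mathcal D$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:two}.
\end{IEEEproof}

\subsection{Numerical Examples}

For $M=N_1=N_2=1$, $T_1=2$ and $T_2=3$, the region is $d_1\le\frac12$, $d_2\le\frac23$, $d_1+d_2\le\frac56$. The sum in~\cite[Theorem~4]{FN} is $\frac23$.

The unaligned example of~\cite[Section~V-A]{FN} has $M=2$, $N_1=N_2=1$, $T_1=4$, $T_2=8$ and an offset of one slot. The pair obtained there is $(\frac34,\frac18)$. Corollary~\ref{cor} with $\mu=1$ gives $(\frac34,\frac14)$.

Next take $K=T\ge2$ receivers with the same coherence time $T$, distinct offsets, and $M=N_k=T-1$. Then $\alpha(t)=T-1$ for all $t$, so $d_{\rm sum}=T-1$. The tuples of~\cite[Theorem~4]{FN} give only the single-receiver value $\lfloor T^2/4\rfloor/T$. The ratio tends to four.

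Finally, let $M=N_2=2$, $N_1=1$ and $T_1=T_2=T$, with an offset between $2$ and $T-2$. The region is
\[
d_1\le1-\frac1T,\qquad d_2\le2-\frac4T,\qquad 2d_1+d_2\le2,\qquad 3d_1+d_2\le3-\frac2T .
\]
Depth one achieves the corner $\frac1T(T-1,1)$. Depth two achieves $\frac1T(T-2,4)$ and $\frac1T(2,2T-4)$. The first two bounds are~\eqref{eq:p2p}, and the third holds slot by slot in every schedule. For the fourth, take $w=(3,1)$ in~\eqref{eq:Psi}. A complete block of receiver~1, together with its two segments, contributes $3(T-r_B)\le3T-\frac32\sum_{e\subseteq B}r_e$. A complete block of receiver~2 contributes $r_Bs_B\le\frac32\sum_{e\subseteq B}r_e-2$. Summing over the blocks gives the bound.

\section{Proof for Theorem~\ref{th:inner}}\label{sec:inner}

Fix a schedule. We send $\x(t)=\frac12\sqrt\rho\,\v(t)$, and attach the standard basis vectors to the dummy entries. Repeated multiplication could make the listed vectors ill conditioned. To prevent this we add a lattice correction, in the spirit of Tomlinson's precoder~\cite{Tom}.

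Consider slot $t$, with depth $\mu$. Let $\V=[\v(a_1),\dots,\v(a_\mu)]$, and let $\q_1,\dots,\q_M$ be the Gram--Schmidt orthonormalization of $\v(a_1),\dots,\v(a_M)$. Write $\q_\mu=\V\mathbf c$, and let $\g(t)$ be a nearest point to $\mathbf c$ in $\eta(\mathbb Z+i\mathbb Z)^\mu$.

If the slot is assigned to receiver $k$, let $\nu=\min\{\mu,N_k\}$; otherwise let $\nu=0$. The data vector $\u(t)\in\mathbb C^\mu$ has its first $\nu$ entries i.i.d.\ uniform on the square $[0,\eta]+i[0,\eta]$, and its other entries zero. Data vectors of different slots are independent. Set
\begin{equation}
\v(t)=\V\big(\g(t)+\u(t)\big).
\end{equation}

\begin{lemma}\label{lem:cond}
There is an $\eta>0$, depending only on $M$, such that the singular values of $[\v(a_1),\dots,\v(a_M)]$ always lie in $[\frac12,2]$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cond}.
\end{IEEEproof}

Hence the power constraint holds. Also $\|\mathbf c\|\le2$, so $\g(t)$ takes $O(1)$ values.

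Suppose that slot $t$ is assigned to receiver $k$, whose entire output is $\Y_k$. Keep only its first $\nu$ antennas. Let $\hat\Y$ and $\hat\Z$ be their outputs and noises in slots $a_1,\dots,a_\mu$. These slots lie in the same block as $t$, so
\begin{equation}\label{eq:eff}
\y_k(t)-\hat\Y\g(t)=\A\bar\u+\tilde\z,\qquad \tilde\z=\z_k(t)-\hat\Z\big(\g(t)+\u(t)\big).
\end{equation}
Here $\A$ consists of the first $\nu$ columns of $\hat\Y$, and $\bar\u$ of the first $\nu$ entries of $\u(t)$. We have $\E\|\tilde\z\|^2=O(1)$. Given the inputs, the rows of $\A$ are i.i.d.\ Gaussian with covariance at least $\frac{\rho}{16}\I$. Hence $\E\log|\det\A|^2\ge\nu\log\rho-O(1)$, and
\begin{equation}\label{eq:est}
h(\bar\u|\Y_k,\g(t))\le h(\A^{-1}\tilde\z|\A)\le h(\tilde\z)-\E\log|\det\A|^2\le-\nu\log\rho+O(1).
\end{equation}
Therefore
\[
I(\u(t);\Y_k)\ge I(\u(t);\Y_k,\g(t))-H(\g(t))\ge\nu\log\rho-O(1).
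\]
The data vectors are independent. So the mutual information between $\Y_k$ and all data vectors of receiver $k$ is at least its total credit times $\log\rho$, minus $O(n)$.

Now run the schedule in successive frames separated by $L$ idle slots. No block meets two frames, so the frames form a memoryless channel. With independent random codebooks, each receiver achieves the above mutual information per frame by treating the other data as noise~\cite{EK}. Concatenating many copies of the schedule within a frame makes the idle slots negligible, while the loss per slot remains $O(1)$. This completes the proof of Theorem~\ref{th:inner}.

\section{Proof for Theorems~\ref{th:region} and~\ref{th:sum}}

\subsection{Preliminaries}

Fix a code of length $n$, with uniform messages and codeword $\X$. We write $\epsilon_n$ for the vanishing terms in Fano's inequality. For an interval $J$, let $\X_J$ consist of the columns in $J$, and let $\G_J=\I+\X_J^H\X_J$.

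A {\em sample} on $J$ is a row $\y=\mathbf h\X_J+\z$, where $\mathbf h$ and $\z$ are standard Gaussian rows independent of the messages and of $\X$. Samples are called independent if their pairs $(\mathbf h,\z)$ are. The output of one antenna within a block is a sample, and so is the restriction of a sample to a subinterval. Given $\X$, a sample is Gaussian with $\E[\y^H\y|\X]=\G_J$, so
\begin{equation}\label{eq:hyx}
h(\y|\X)=\E\log\det\G_J+|J|\log(\pi e).
\end{equation}

For random positive semidefinite matrices, write $\A\lesssim\A'$ if $\A\preceq\kappa\A'$ for a random $\kappa\ge1$ with $\E\log\kappa=O(1)$. This relation is transitive, and it passes to the ordered eigenvalues.

\begin{lemma}\label{lem:sample}
Let all dimensions below be $O(1)$.
\begin{itemize}
\item[(a)] Let $\y$ be a random row and let $\Sig\succ0$ be a function of a random variable $S$. If $\y^H\y\lesssim\Sig$, then $h(\y|S)\le\E\log\det\Sig+O(1)$.
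\item[(b)] Let the rows of $\V$ be $m$ independent samples on $J$. Let $\G'_J$ be $\G_J$ with its $\min\{m,|J|\}$ largest eigenvalues set to zero. Then $\V^H\V\lesssim\G_J\lesssim\V^H\V+\G'_J$.
\item[(c)] If $m=M$, then $\I+\V^H\V\lesssim\G_J\lesssim\I+\V^H\V$. Any further independent sample $\y$ on a subinterval of $J$ satisfies $I(\X;\y|\V)=O(1)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sample}.
\end{IEEEproof}

We now define the power levels. Let $\gamma_1(J)\ge\dots\ge\gamma_M(J)$ be the eigenvalues of $\I+\X_J\X_J^H$. Apart from eigenvalues equal to one, they are those of $\G_J$. Put $\gamma_i(J)=1$ for $i>M$, and
\[
\lambda_i(J)=\lceil\log\gamma_i(J)\rceil,\qquad r_J^\tau=\big|\{i:\lambda_i(J)\ge\tau\}\big|,\quad\tau=1,2,\dots
\]
Thus $\lambda_i(J)=\sum_\tau\ind{r^\tau_J\ge i}$ and $r_J^\tau\le\min\{M,|J|\}$. By eigenvalue interlacing, adding a slot to $J$ raises $r^\tau_J$ by zero or one.

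Let $\Theta$ be the collection of all $\lambda_i(J)$ with $i\le M$, $J\subseteq[1:n]$ and $|J|\le T_{\max}$. For a function $F$ of the ranks of these intervals, write
\[
\langle F\rangle=\E\sum_{\tau\ge1}F(r^\tau).
\]

\begin{lemma}\label{lem:level}
We have $H(\Theta)=O(n\log\log\rho)$. Suppose that $F(r^\tau)\le F_0$ always, where $F_0\ge0$, and that $F(r^\tau)\le O(1)\sum_Jr^\tau_J$. Then $\langle F\rangle\le F_0\lceil\log\rho\rceil+O(n)$.
\end{lemma}
\begin{IEEEproof}
There are $O(n)$ intervals and each slot lies in $O(1)$ of them, so $\sum_J\E\|\X_J\|_F^2=O(n\rho)$. Also $\lambda_i(J)\le1+\log(1+\|\X_J\|_F^2)$. A nonnegative integer variable with mean $a$ has entropy at most $\log(e(1+a))$, so Jensen's inequality gives the first claim.

The levels $\tau\le\lceil\log\rho\rceil$ contribute at most $F_0\lceil\log\rho\rceil$ to $\langle F\rangle$. For the remaining levels,
\[
\sum_{\tau>\lceil\log\rho\rceil}r^\tau_J\le M\big(\lambda_1(J)-\lceil\log\rho\rceil\big)^+=O\big(1+\|\X_J\|_F^2/\rho\big).
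\]
The expectations of these terms sum to $O(n)$.
\end{IEEEproof}

\subsection{The Region for Long Coherence Times}\label{sec:region}

Achievability in Theorem~\ref{th:region} is Corollary~\ref{cor} with $\mu=M$. For the outer bound, fix a nonempty $\Jset$. If $f_M(\Jset)=1$, let the receivers cooperate and reveal the channels to them, which gives $\sum_{k\in\Jset}R_k\le M\log\rho+O(1)$.

Otherwise, the slots with $\max_{k\in\Jset}\alpha_k(t)\ge M$ form maximal runs $[u:v]$ of length less than $L$. To each run attach the interval $J=[u-M:v]$. The last $T_k-M$ slots of a block of a receiver $k\in\Jset$ lie in a single run, so the whole block lies in the attached interval. The only exception is $T_k=M=1$, in which case we add the single-slot blocks to the family of intervals. Every interval contains a block, so $|J|\ge2M-1$.

Extend the codeword by zeros and keep the intervals that meet $[1:n]$. There are $O(n)$ of them, each slot lies in $O(1)$ of them, and
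\begin{equation}\label{eq:count}
\sum_J(|J|-M)=nf_M(\Jset)+O(1).
\end{equation}
Give the cooperating receivers $M$ fresh independent samples $\V_J$ on each interval $J$. By Lemma~\ref{lem:sample}(c), each block of each actual antenna adds only $O(1)$ bits to these samples. Hence
\begin{equation}\label{eq:coop}
n\sum_{k\in\Jset}R_k\le\sum_JI(\X_J;\V_J)+O(n)+n\epsilon_n .
\end{equation}

Each term is a mutual information of the $M\times M$ link with coherence time $|J|$. For $|J|\ge2M-1$, \eqref{eq:p2p} equals $M(1-M/|J|)$; see also~\cite[Theorem~1]{NYG}. So, with $P_J=\E\|\X_J\|_F^2$, for every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that
\[
I(\X_J;\V_J)\le\big(M(|J|-M)+\varepsilon\big)\log(1+P_J)+c_\varepsilon .
\]
For $|J|\ge2M$ we may take $\varepsilon=0$, since the capacity of that link is $M(1-M/|J|)\log\mathrm{SNR}+O(1)$ at high SNR~\cite{ZT}. Now use $\log(1+P_J)\le\log\rho+2P_J/\rho$ and $\sum_JP_J=O(n\rho)$. Together with~\eqref{eq:count} and~\eqref{eq:coop}, this gives
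\[
\sum_{k\in\Jset}R_k\le\big(Mf_M(\Jset)+O(\varepsilon)\big)\log\rho+O(1+c_\varepsilon).
\]
Letting $\rho\to\infty$ and then $\varepsilon\to0$ proves~\eqref{eq:region}. When all $T_k\ge2M$, the choice $\varepsilon=0$ and Theorem~\ref{th:inner} give the constant gap. This completes the proof of Theorem~\ref{th:region}.

\subsection{The Sum for Arbitrary Coherence Times}\label{sec:sum}

\subsubsection{Achievability}
Given an admissible sequence, use the depths $\mu_t=\max\{m_t,m_{t+1},1\}$. We claim that before slot $t$ the list begins with $t-1,\dots,t-m_t$. This is vacuous for $t=1$. If it holds for $t$, then, since $\mu_t-1\le m_t$, the next list begins with $t,\dots,t-\mu_t+1$. As $\mu_t\ge m_{t+1}$, the claim holds for $t+1$.

If $m_t\ge1$ and $m_{t+1}\le m_t$, then $\mu_t=m_t$ and $t-a_{\mu_t}=m_t\le\alpha(t)$. Some receiver can then read the slot and earn $m_t$. Hence
\begin{equation}\label{eq:sigma}
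\sigma_n\le n\,\Phi(1,\dots,1).
\end{equation}

\subsubsection{Outer bound}
Let $J_t=[t-\alpha(t):t]\cap[1:n]$ and $J_t^-=J_t\setminus\{t\}$. For each $t$, choose a receiver of age $\alpha(t)$. Let $\V_t=[\V_t^-,\v_t]$ be the output of its first $M$ antennas on $J_t$, with last column $\v_t$. For every other antenna $j$ in the network, let $y_j(t)$ be its current output and $\y_j^-$ its earlier outputs in its current block. These outputs occupy a subinterval of $J_t$.

Let $\Y$ collect all outputs. The chain rule and the conditional independence of antennas and blocks give
\begin{equation}\label{eq:chain}
I(\X;\Y|\Theta)\le\sum_t\Big[h(\v_t|\V_t^-,\Theta)-h(\v_t|\V_t^-,\X)+\sum_jI(\X;y_j(t)|\y_j^-,\V_t)\Big].
\end{equation}
Each term of the inner sum is at most $I(\X;\y_j^-,y_j(t)|\V_t)$, which is $O(1)$ by Lemma~\ref{lem:sample}(c).

Fix $t$ and write $\lambda_i=\lambda_i(J_t^-)$ and $\lambda_i'=\lambda_i(J_t)$. By~\eqref{eq:hyx},
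\begin{equation}\label{eq:innov}
h(\v_t|\V_t^-,\X)=M\,\E\sum_{j=1}^M(\lambda'_j-\lambda_j)+O(1).
\end{equation}
Let $\A=\I+\V_t^-(\V_t^-)^H$ and $\A'=\A+\v_t\v_t^H$, with decreasing eigenvalues $\beta_i$ and $\beta_i'$. By Lemma~\ref{lem:sample}(c), both $\E|\log\beta_i-\lambda_i|$ and $\E|\log\beta'_i-\lambda'_i|$ are $O(1)$. Let $v_1,\dots,v_M$ be the coordinates of $\v_t$ in the eigenbasis of $\A$. In this basis, the leading $i\times i$ minor of $\A'$ satisfies
\[
\beta_1\cdots\beta_i\Big(1+\sum_{j\le i}\frac{|v_j|^2}{\beta_j}\Big)\le\beta'_1\cdots\beta'_i .
\]
Hence $|v_i|^2\lesssim2^{\ell_i}$, where $\ell_i=\lambda_i+\sum_{j\le i}(\lambda'_j-\lambda_j)$.

Apply Lemma~\ref{lem:sample}(a) with $\Sig=\mathrm{diag}(2^{\ell_i})$ in this basis, and subtract~\eqref{eq:innov}. This gives
\begin{align*}
h(\v_t|\V_t^-,\Theta)-h(\v_t|\V_t^-,\X)
&\le\E\Big[\sum_j\lambda_j-\sum_j(j-1)(\lambda'_j-\lambda_j)\Big]+O(1)\\
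&=\Big\langle r_{J_t^-}+\tbinom{r_{J_t^-}}{2}-\tbinom{r_{J_t}}{2}\Big\rangle+O(1)\\
&=\big\langle r_{J_t^-}\ind{r_{J_t}=r_{J_t^-}}\big\rangle+O(1).
\end{align*}
The last step uses $r_{J_t}-r_{J_t^-}\in\{0,1\}$.

For a fixed level $\tau$, put $m_t=r^\tau_{J_t^-}$. Since $\alpha(t+1)\le\alpha(t)+1$, we have $J^-_{t+1}\subseteq J_t$, and so $m_{t+1}\le r^\tau_{J_t}\le m_t+1$. Thus the sequence is admissible, and $r^\tau_{J_t}=m_t$ implies $m_{t+1}\le m_t$. Each level therefore contributes at most $\sigma_n$ to~\eqref{eq:chain}. By Lemma~\ref{lem:level},
\[
n\sum_kR_k\le H(\Theta)+I(\X;\Y|\Theta)+n\epsilon_n\le\sigma_n\lceil\log\rho\rceil+O(n\log\log\rho)+n\epsilon_n .
\]
Hence $d_{\rm sum}\le\liminf_n\sigma_n/n$. Together with~\eqref{eq:sigma} and Theorem~\ref{th:inner}, this completes the proof of Theorem~\ref{th:sum}.

\section{Proof for Theorem~\ref{th:two}}\label{sec:two}

Without loss of generality, $N_2\ge M$ and $w_1+w_2=1$.

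\subsection{Achievability}

\begin{lemma}\label{lem:sched}
Every rank assignment satisfies $\Psi_w(r)\le n\Phi(w)$.
\end{lemma}
\begin{IEEEproof}
Consider an interval that contains the current slot. The list entries that lie in it form the front of the list; call their number its {\em count}. If the count is less than the depth, the slot raises it by one. Otherwise the count is unchanged, and $a_{\mu_t}$ lies in the interval.

Each segment $e$ is the first segment of at least one of its two blocks. Let $B$ be the other block, or either block if $e$ is first in both. Use depth $r_B$ in the first $r_e$ slots of $e$, and depth $r_e$ in the rest.

Since $r_B\ge r_e$, the count of $e$ reaches $r_e$ after the first $r_e$ slots. The remaining $|e|-r_e$ slots change no count, and both receivers can read them. Assign them to the receiver with the larger $w_k\min\{N_k,r_e\}$. This earns the first sum in~\eqref{eq:Psi}.

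Now let $B\in\mathcal B_k$ have segments $e_1,\dots,e_p$, in time order. After $e_1$, the count of $B$ is $r_{e_1}\le r_B$. The first $r_{e_j}$ slots of each $e_j$ with $j\ge2$ have depth $r_B$. At most $r_B-r_{e_1}$ of these slots raise the count of $B$, and receiver $k$ can read all the others. So at least $\max\{s_B,0\}$ slots, each with credit $\min\{N_k,r_B\}$, can be assigned to receiver $k$. Different blocks use different slots, because a segment is first in at least one of its blocks. This earns at least the second sum.
\end{IEEEproof}

\subsection{Outer Bound}

The next lemma bounds the information in one block when samples of its segments are already known.

\begin{lemma}\label{lem:block}
Let $B$ be a block and $m\in[0:M]$. Let $\Y_B$ consist of $N=O(1)$ samples on $B$, and let $S$ consist of $m$ samples on each segment of $B$, all independent. Then
\[
h(\Y_B|S,\Theta)-h(\Y_B|\X)\le\Big\langle\min\{N,r_B\}s_B+\sum_{e\subseteq B}(|e|-r_e)\min\{N,(r_e-m)^+\}\Big\rangle+O(1).
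\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:block}.
\end{IEEEproof}

Give receiver~1 additional virtual antennas with its own blocks and independent channels. Let $\Y^{(m)}$ be the output of its first $m$ antennas, so that $\Y^{(N_1)}=\Y_1$. Define
\[
\varphi(m)=I(\X;\Y^{(m)}|W_1,\Theta).
\]
The antennas are i.i.d.\ given $\X$, so the increments of $\varphi$ are nonnegative and nonincreasing. Extend $\varphi$ to real $m\ge0$ by linear interpolation. It is concave, with $\varphi(0)=0$.

Fano's inequality and Lemma~\ref{lem:block} with $m=0$ give
\begin{align}
n(R_1-\epsilon_n)&\le H(\Theta)+I(\X;\Y_1|\Theta)-\varphi(N_1)\nonumber\\
&\le\Big\langle\sum_{B\in\mathcal B_1}\min\{N_1,r_B\}s_B+\sum_e(|e|-r_e)\min\{N_1,r_e\}\Big\rangle\nonumber\\
&\qquad-\varphi(N_1)+O(n\log\log\rho).\label{eq:R1}
\end{align}

The segments of a block of receiver~2 lie in different blocks of receiver~1. So $\Y^{(m)}$ provides $m$ independent samples on each of them. For $m\in[0:M]$, Lemma~\ref{lem:block} gives
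\begin{align}
n(R_2-\epsilon_n)&\le H(\Theta)+I(\X;\Y_2|W_1,\Theta)\nonumber\\
&\le H(\Theta)+\varphi(m)+I(\X;\Y_2|\Y^{(m)},W_1,\Theta)\nonumber\\
&\le\Big\langle\sum_{B\in\mathcal B_2}r_Bs_B+\sum_e(|e|-r_e)(r_e-m)^+\Big\rangle+\varphi(m)+O(n\log\log\rho).\label{eq:R2}
\end{align}
By interpolation, \eqref{eq:R2} holds for real $m\in[0,M]$. For $m>M$ it follows from the case $m=M$. We combine the two bounds as follows.
\begin{itemize}
\item If $w_1\ge w_2>0$, take $m=N_1w_1/w_2\ge N_1$. Concavity gives $w_2\varphi(m)\le w_1\varphi(N_1)$. Add $w_1$ times~\eqref{eq:R1} to $w_2$ times~\eqref{eq:R2}. The coefficient of $|e|-r_e$ is
\[
w_1\min\{N_1,r_e\}+(w_2r_e-w_1N_1)^+=\max\big\{w_1\min\{N_1,r_e\},\,w_2r_e\big\}.
\]
\item If $w_1<w_2$, add $w_1$ times~\eqref{eq:R1}, $w_1$ times~\eqref{eq:R2} with $m=N_1$, and $w_2-w_1$ times~\eqref{eq:R2} with $m=0$. The terms in $\varphi$ cancel. The coefficient of $|e|-r_e$ is $w_2r_e$, which is again the above maximum.
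\item If $w_2=0$, use~\eqref{eq:R1} alone.
\end{itemize}
In all cases,
\[
n(w_1R_1+w_2R_2-\epsilon_n)\le\langle\Psi_w\rangle+O(n\log\log\rho).
\]

Each $r^\tau$ satisfies the constraints of a rank assignment, except that some values may be zero. Raising every zero to one decreases no term of~\eqref{eq:Psi}. Hence Lemma~\ref{lem:level} applies with $F_0=\max_r\Psi_w(r)$, and
\[
w_1R_1+w_2R_2\le\Big(\liminf_{n\to\infty}\frac1n\max_r\Psi_w(r)\Big)\lceil\log\rho\rceil+O(\log\log\rho),
\]
uniformly in $w$. By Lemma~\ref{lem:sched} and Theorem~\ref{th:inner}, the limit exists and equals $\Phi(w)$. The closed convex set $\Din$ contains every nonnegative point below any of its points, so it is determined by these weighted sums. This gives $\mathcal D=\Din$ and the stated gap, and completes the proof of Theorem~\ref{th:two}.

\section{Broadcast Channel with More Transmit Antennas}\label{sec:more}

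When the transmitter has more antennas than both receivers, alignment can help even if the blocks are aligned and have an integer ratio. The following example uses the repetition idea of Jafar~\cite{Jafar}.

\begin{proposition}\label{prop}
Let $M=3$, $N_1=2$, $N_2=1$, $T_1=18$, $T_2=36$ and $\delta_1=\delta_2=0$. Then $(\frac54,\frac5{12})\in\mathcal D$.
\end{proposition}
\begin{IEEEproof}
Each block of receiver~2 contains two blocks of receiver~1. Begin each of these with the pilots $\sqrt\rho\,\mathbf e_1,\sqrt\rho\,\mathbf e_2,\sqrt\rho\,\mathbf e_3$. Pair the remaining 15 slots of the first with those of the second. In a pair of slots send $\sqrt\rho(\u+s\mathbf e_1)$ and $\sqrt\rho\,\u$. Here $\u\in\mathbb C^3$ is for receiver~1 and $s\in\mathbb C$ is for receiver~2. They are uniform on small fixed cubes and independent of all other data.

The difference of the two outputs of receiver~2 equals $s$ times its first received pilot, plus noise of bounded variance. As in~\eqref{eq:est}, $I(s;\Y_2)\ge\log\rho-O(1)$.

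Let $\hat\H$ and $\hat\H'$ be the two $2\times3$ received pilot matrices of receiver~1. Up to noise of bounded variance, its two outputs equal
\[
\A\begin{bmatrix}\u\\ s\end{bmatrix},\qquad \A=\begin{bmatrix}\hat\H&\hat\H\mathbf e_1\\ \hat\H'&\mathbf 0\end{bmatrix}.
\]
The entries of $\hat\H$ and $\hat\H'$ are i.i.d.\ $\mathcal{CN}(0,1+\rho)$, and $\det\A$ is a homogeneous polynomial of degree four in them. It is not identically zero: take the rows of $\hat\H$ to be $\mathbf e_1^T,\mathbf e_2^T$ and those of $\hat\H'$ to be $\mathbf e_1^T,\mathbf e_3^T$. Hence $\E\log|\det\A|^2=4\log\rho+O(1)$, and as in~\eqref{eq:est}, $I(\u,s;\Y_1)\ge4\log\rho-O(1)$.

Revealing the channels and all other data shows that $I(s;\Y_1|\u)\le\log\rho+O(1)$. Therefore $I(\u;\Y_1)\ge3\log\rho-O(1)$. The 15 pairs in 36 slots give $(\frac{45}{36},\frac{15}{36})$.
\end{IEEEproof}

\begin{remark}
This pair has $\frac{d_1}{2}+d_2=\frac{25}{24}$. Every point of $\Din$ has $\frac{d_1}{2}+d_2\le1$, so the antenna condition in Theorem~\ref{th:two} cannot be dropped. The outer bound of~\cite[Theorem~3]{FN} also implies $\frac{d_1}{2}+d_2\le1$. That bound is therefore false in general, even when $T_k\ge2\max\{M,N_k\}$. The example lies outside the four cases for which~\cite{FN} states optimality.
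\end{remark}

\section{Conclusion and Discussion}

This paper studied the broadcast channel without CSI for arbitrary coherence times and offsets. Differential superposition achieves the sum degrees of freedom whenever $M\le\min_kN_k$, and the entire region if also $T_k\ge2M-1$. For two receivers it achieves the entire region whenever $M\le\max\{N_1,N_2\}$. In the closed-form region, a slot is lost to channel uncertainty only if it is among the first $M$ slots of a block at every receiver.

The general problem is not settled here. For three or more receivers, we do not determine the entire region when some $T_k<2M-1$ or some $N_k<M$. When $M>\max_kN_k$, Proposition~\ref{prop} shows that an optimal scheme must in general use interference alignment, and we have no matching outer bound.

\appendices

\section{Proof of Lemma~\ref{lem:cond}}\label{app:cond}

The Gram--Schmidt map is smooth near orthonormal systems. So there are $\epsilon_0>0$ and $C$, depending only on $M$, with the following property. If one vector of an orthonormal system is moved by at most $\epsilon\le\epsilon_0$, then each orthonormalized vector is within $C\epsilon$ of the original one. Choose $\epsilon\le\epsilon_0$ with $M^2(C+1)\epsilon\le\frac12$, and put $\eta=\epsilon/(6\sqrt M)$. We show by induction on time that
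\begin{equation}\label{eq:inv}
\|\v(a_i)-\q_i\|\le i(C+1)\epsilon,\qquad i=1,\dots,M.
\end{equation}
This places the list matrix within $\frac12$ of a unitary matrix, which proves the lemma.

Initially~\eqref{eq:inv} is trivial. Suppose it holds before slot $t$, which has depth $\mu$. Then $\|\V\|\le2$, so
\[
\|\v(t)-\q_\mu\|\le2\|\g(t)-\mathbf c+\u(t)\|\le6\sqrt M\eta=\epsilon .
\]
The first $\mu$ Gram--Schmidt vectors of the new list are those of $(\v(t),\q_1,\dots,\q_{\mu-1})$. They lie within $C\epsilon$ of $\q_\mu,\q_1,\dots,\q_{\mu-1}$, respectively. So the new first entry has error at most $(C+1)\epsilon$. An entry that moves from position $i$ to position $i+1$ gains an error of at most $C\epsilon$. The span of the first $\mu$ entries is unchanged, so nothing changes at positions beyond $\mu$. Thus~\eqref{eq:inv} holds after the slot.

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

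(a) Let $\y$ have length $\ell$. Bound $h(\y|S)$ by the cross entropy with the density
\[
c_\ell(\det\Sig)^{-1}\big(1+\y\Sig^{-1}\y^H\big)^{-\ell-1},
\]
where $c_\ell$ depends only on $\ell$. The hypothesis says that $\y\Sig^{-1}\y^H\le\kappa$, and the claim follows.

(b) Work in the eigenbasis of $\G_J$, with decreasing eigenvalues. Then $\V=\boldsymbol\Xi\G_J^{1/2}$, where $\boldsymbol\Xi$ is standard Gaussian and independent of $\X$. So $\V^H\V\preceq\|\boldsymbol\Xi\|^2\G_J$.

For the other inequality we may discard rows and assume $m\le|J|$; the case $m=0$ is trivial. Write $\boldsymbol\Xi=[\boldsymbol\Xi_1,\boldsymbol\Xi_2]$ with $\boldsymbol\Xi_1$ square. For a vector $\mathbf a$, split $\G_J^{1/2}\mathbf a$ accordingly into $\mathbf b_1$ and $\mathbf b_2$. Then $\mathbf a^H\G_J\mathbf a=\|\mathbf b_1\|^2+\|\mathbf b_2\|^2$ and $\mathbf a^H\G'_J\mathbf a=\|\mathbf b_2\|^2$, while
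\[
\|\mathbf b_1\|\le\|\boldsymbol\Xi_1^{-1}\|\big(\|\V\mathbf a\|+\|\boldsymbol\Xi_2\|\,\|\mathbf b_2\|\big).
\]
Both $\log(1+\|\boldsymbol\Xi_1^{-1}\|)$ and $\log(1+\|\boldsymbol\Xi_2\|)$ have finite means, which proves the claim.

(c) For $m=M$ we have $\G'_J\preceq\I\preceq\G_J$, so (b) gives the comparison. For the last claim, restrict $\V$ to the subinterval, which can only increase $h(\y|\V)$. So we may assume that the subinterval is $J$. By (b), $\y^H\y\lesssim\G_J\lesssim\I+\V^H\V$. Then (a) and~\eqref{eq:hyx} give
\[
h(\y|\V)\le\E\log\det(\I+\V^H\V)+O(1)\le h(\y|\X)+O(1).
\]

\section{Proof of Lemma~\ref{lem:block}}\label{app:block}

We treat one row of $\Y_B$ at a time. Let $\y$ be row $i$, and let $\V$ consist of the $i-1$ earlier rows. For a segment $e\subseteq B$, let $\V_e$ consist of the restriction of $\V$ to $e$ together with the $m$ samples on $e$ in $S$. Its rows are $m+i-1$ independent samples on $e$. Define
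\[
\D_e=\V_e^H\V_e+2^{\lambda_{m+i}(e)}\I,\qquad \D=\mathrm{diag}(\D_e)_{e\subseteq B},\qquad\beta=2^{\lambda_i(B)},
\]
\[
\F=(\D^{-1}+\beta^{-1}\I)^{-1},\qquad\Sig=\V^H\V+\F .
\]
The matrix $\Sig$ is a function of $(\V,S,\Theta)$. We first show that it dominates $\G_B$, and then bound its determinant.

By Lemma~\ref{lem:sample}(b),
\begin{equation}\label{eq:De}
\G_e\lesssim\D_e\lesssim\G_e+2^{\lambda_{m+i}(e)}\I .
\end{equation}
If $B$ has $p$ segments, then $\G_B\preceq p\,\mathrm{diag}(\G_e)$, so $\G_B\lesssim\D$. Let $\G'$ be $\G_B$ with its $i-1$ largest eigenvalues set to zero. Then $\G'\lesssim\D$ and $\G'\preceq\beta\I$, so
\[
\G'^{1/2}\F^{-1}\G'^{1/2}=\G'^{1/2}\D^{-1}\G'^{1/2}+\beta^{-1}\G'\lesssim\I .
\]
This means $\G'\lesssim\F$. By Lemma~\ref{lem:sample}(b) again, $\y^H\y\lesssim\G_B\lesssim\V^H\V+\G'\lesssim\Sig$. Lemma~\ref{lem:sample}(a) now gives
\begin{equation}\label{eq:row}
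h(\y|\V,S,\Theta)\le\E\log\det\F+\E\log\det\big(\I+\V\D^{-1}\V^H+\beta^{-1}\V\V^H\big)+O(1).
\end{equation}

Each eigenvalue of $\F$ is at most the smaller of $\beta$ and the corresponding eigenvalue of $\D$. By~\eqref{eq:De},
\begin{align}
\E\log\det\F&\le\E\sum_{e\subseteq B}\sum_{j=1}^{|e|}\min\big\{\lambda_i(B),\max\{\lambda_j(e),\lambda_{m+i}(e)\}\big\}+O(1)\nonumber\\
&=\Big\langle\ind{r_B\ge i}\sum_{e\subseteq B}\big(r_e+(|e|-r_e)\ind{r_e\ge m+i}\big)\Big\rangle+O(1).\label{eq:detF}
\end{align}

Next, $\V^H\V\lesssim\G_B\lesssim\D$. Hence $\V\D^{-1}\V^H\lesssim\I$, and the $j$th largest eigenvalue of $\V\V^H$ is $\lesssim2^{\lambda_j(B)}$. The second term in~\eqref{eq:row} is therefore at most $\E\sum_{j<i}(\lambda_j(B)-\lambda_i(B))+O(1)$. By~\eqref{eq:hyx}, $h(\y|\X)=\E\sum_j\lambda_j(B)+O(1)$. Moreover,
\begin{equation}\label{eq:rest}
\E\Big[\sum_{j<i}\big(\lambda_j(B)-\lambda_i(B)\big)-\sum_j\lambda_j(B)\Big]=-\big\langle\ind{r_B\ge i}\,r_B\big\rangle .
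\end{equation}

Since $r_e\ge m+i$ implies $r_B\ge i$, combining~\eqref{eq:row}--\eqref{eq:rest} yields
\[
h(\y|\V,S,\Theta)-h(\y|\X)\le\Big\langle\ind{r_B\ge i}\,s_B+\sum_{e\subseteq B}(|e|-r_e)\ind{r_e\ge m+i}\Big\rangle+O(1).
\]
Summing over $i=1,\dots,N$ completes the proof of Lemma~\ref{lem:block}.

\end{document}
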